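\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Concentration, the iterated logarithm, and dynamics]{Concentration of measure, a law of the iterated logarithm for submeasures, and dynamics of $L_0$}
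\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variance bound for Lipschitz functions on product spaces that uses coverings of the index set at many scales at once. The proof rests on a martingale change of measure and on almost orthogonality between scales. We deduce an integral test for covering concentration of a diffuse submeasure $\phi$, stated in terms of the function $h_\phi$ of Schneider and Solecki, and we show that no weaker lower bound on $h_\phi$ suffices. For Hausdorff submeasures the test is necessary and sufficient, and the critical gauge is $\sqrt{t\log\log(1/t)}$. If $\phi$ passes the test, then $L_0(\phi,G)$ is extremely amenable for every amenable topological group $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how thickly the small sets of a submeasure must cover the underlying space in order to force concentration of measure. The answer is a law of the iterated logarithm. It comes from a new inequality on product spaces, and it has consequences for the fixed point property of groups of measurable maps.

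\emph{Concentration of measure in products.}
Let $\phi$ be a submeasure on the subsets of a finite set $N$. A real function $f$ on a product of probability spaces indexed by $N$ is \emph{$\phi$-Lipschitz} if
\[
|f(x)-f(y)|\,\leq\,\phi(\{j\in N\mid x_j\neq y_j\})
\]
for all $x,y$. Suppose that we have a list of sets of submeasure at most $\xi$, and that each point of $N$ lies in at least a proportion $\delta$ of them. An inequality of Schneider and Solecki~\cite[Theorem~3.11]{SS} then shows that $f$ is sub-Gaussian, with variance at most of order $\Lambda\defeq\xi^2/\delta$. This gives concentration only when $\Lambda$ is small.

We show that coverings with large $\Lambda$ force concentration as well, if there are enough of them. Given coverings at the scales $\xi=2^{-k}$, $1\leq k\leq n$, with parameters $\Lambda_k\geq1$, we prove in Theorem~\ref{T:main} that $\Var f\geq v$, where $0<v\leq1$, implies
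\[
\sum\nolimits_{k<n}\exp(-10^4\Lambda_k/v)\,\leq\,17\Lambda_n .
\]
No relation between the coverings at different scales is assumed. The reason behind the inequality is as follows. If $f$ were a sum of many small independent terms, then the contribution of a set in the $k$-th covering would be nearly Gaussian. It would exceed the permitted size $2^{-k}$ with a probability of about $\exp(-C\Lambda_k/v)$. So each scale forces a little non-linearity on $f$. We prove that these amounts add up, while the finest covering bounds their total.

\emph{An integral test for submeasures.}
For a diffuse submeasure $\phi$, let $c_\phi(\xi)$ be the best proportion $\delta$ available for sets of submeasure at most $\xi$. This is Kelley's covering number~\cite{Kelley} of the family of such sets. Schneider and Solecki introduced the function $h_\phi(\xi)\defeq c_\phi(\xi)/\xi$ and called $\phi$ \emph{elliptic} if $h_\phi(\xi)=O(\xi)$ as $\xi\to0$. They also associated with $\phi$ a net of metric measure spaces, and said that $\phi$ has \emph{covering concentration} if this is a L\'evy net. They proved that all non-elliptic submeasures have this property~\cite[Theorem~5.6]{SS}. Building on a construction of Farah and Solecki~\cite[Theorem~4.2]{FS}, they also found elliptic submeasures without it~\cite[Example~5.7]{SS}.

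The true dividing line runs through the elliptic class. We call $\phi$ \emph{thick} if
\begin{equation}\label{E:test}
\int_0^1\exp\!\left(-\frac{C\xi}{h_\phi(\xi)}\right)\frac{d\xi}{\xi}\,=\,\infty\qquad\text{for every }C>0,
\end{equation}
and \emph{thin} otherwise. Non-elliptic submeasures are thick, and so is every $\phi$ for which $\xi/h_\phi(\xi)=o(\log\log(1/\xi))$. We prove in Theorem~\ref{T:thick} that thick submeasures have covering concentration. Conversely, by Corollary~\ref{C:optimal}, for every thin $\phi$ there is a diffuse submeasure $\psi$ with $h_\psi\geq h_\phi$ that lacks covering concentration. Thus~\eqref{E:test} is exactly the condition under which a lower bound on $h_\phi$ guarantees concentration.

\emph{Hausdorff submeasures.}
Let $\phi_w$ be the Hausdorff content on the Cantor space for which a cylinder of length $m$ costs $w_m$. In Theorem~\ref{T:hausdorff}, we show that $\phi_w$ has covering concentration if and only if
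\[
\sum\nolimits_m\exp(-C2^mw_m^2)\,=\,\infty\qquad\text{for every }C>0 .
\]
In particular, the $\alpha$-dimensional content has covering concentration precisely when $\alpha\geq1/2$. More finely, the content with gauge $\sqrt t\,(\log\log(1/t))^\beta$ has it precisely when $\beta<1/2$. The critical gauge is the function in Khinchin's law of the iterated logarithm; see~\cite{MP}. Already the case $\alpha=1/2$ cannot be deduced from~\cite{SS} by passing to a submeasure with a finer topology (Proposition~\ref{P:domination}).

\emph{Groups of measurable maps.}
For a topological group $G$, let $L_0(\phi,G)$ be the group of $G$-valued step functions with the topology of convergence in $\phi$. Its extreme amenability has been studied along two lines. One line allows all diffuse $\phi$ and uses the Borsuk--Ulam theorem. It covers solvable $G$, by Farah--Solecki~\cite{FS} and Sabok~\cite{Sabok}. The other line restricts $\phi$. It starts with Herer--Christensen~\cite{HC} and Glasner~\cite{Glasner}, continues with Pestov~\cite{Pestov} and Pestov--Schneider~\cite{PS}, and reaches all non-elliptic $\phi$ and all amenable $G$ in~\cite{SS}. Non-ellipticity is also the hypothesis in the recent whirliness theorem of H\"oll and Schneider~\cite{HS}.

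In Theorem~\ref{T:groups}, we extend these last two results to all thick submeasures. For Hausdorff submeasures, the series test characterizes whirly amenability (Theorem~\ref{T:groups.converse}). We do not settle whether $L_0(\phi,G)$ is extremely amenable for every thin $\phi$ and every finite non-solvable $G$. Our results show exactly how far lower bounds on $h_\phi$, used through concentration, can go towards that problem.

\section{Submeasures and product spaces}

This section fixes the terminology, which follows~\cite{SS}, and records two elementary lemmas.

\subsection{Covering numbers and concentration}

Let $\mathcal A$ be a non-zero Boolean algebra. A \emph{submeasure} on $\mathcal A$ is a monotone, subadditive function $\phi\colon\mathcal A\to\R$ with $\phi(0)=0$. It is \emph{diffuse} if $1$ has finite partitions into elements of arbitrarily small submeasure. It is \emph{pathological} if it dominates no non-zero finitely additive measure.

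A sequence $(C_i)_{i<m}$ in $\mathcal A$, with $m\geq1$, has \emph{density at least $\delta$} if each atom of the subalgebra it generates lies below at least $\delta m$ of its entries. For subsets of a set, this says that each point belongs to at least $\delta m$ entries. For diffuse $\phi$ and $\xi>0$, let $c_\phi(\xi)$ be the supremum of all $\delta$ such that some sequence of elements of submeasure at most $\xi$ has density at least $\delta$. The function $c_\phi$ is non-decreasing, with values in $(0,1]$. We put
\[
h_\phi(\xi)\,\defeq\,\frac{c_\phi(\xi)}{\xi},\qquad g_\phi(\xi)\,\defeq\,\frac{\xi}{h_\phi(\xi)}\,=\,\frac{\xi^2}{c_\phi(\xi)} .
\]

Given a finite partition of unity $\mathcal B$ in $\mathcal A$, equip $[0,1]^{\mathcal B}$ with Lebesgue measure and the pseudo-metric
\[
d_{\phi,\mathcal B}(x,y)\,\defeq\,\phi\!\left(\bigvee\{B\in\mathcal B\mid x(B)\neq y(B)\}\right).
\]
Let $\alpha_{\phi,\mathcal B}(\epsilon)$ be the supremum, over Borel sets $A$ of measure at least $1/2$, of the measure of the set of points at distance at least $\epsilon$ from $A$.

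\begin{definition}[{\cite[Definition~5.3]{SS}}]
A submeasure $\phi$ has \emph{covering concentration} if for each $\epsilon>0$ there is a finite partition of unity $\mathcal C$ such that $\alpha_{\phi,\mathcal B}(\epsilon)\leq\epsilon$ for all finite partitions $\mathcal B$ refining $\mathcal C$.
\end{definition}

\subsection{Orthogonal decompositions}

Let $X=\prod_{j\in N}\Omega_j$ be a finite product of standard Borel probability spaces. For $S\subseteq N$, let $\E_S$ be the operator that integrates out the coordinates in $S$. It is defined pointwise on bounded measurable functions, and on $L^2(X)$ it is an orthogonal projection. These projections commute. So the operators
\[
\pi_T\,\defeq\,\E_{N\setminus T}\prod\nolimits_{j\in T}(1-\E_{\{j\}})\qquad(T\subseteq N)
\]
are mutually orthogonal projections with sum $1$, and $\E_S=\sum_{T\cap S=\emptyset}\pi_T$. This is the Hoeffding decomposition; see~\cite{ES}.

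\begin{lem}\label{L:sampling}
Let $(C_i)_{i<m}$ be a sequence of subsets of a finite set $N$ of density at least $\delta\in(0,1]$. Let $\omega(T)\geq0$ be given for the non-empty sets $T\subseteq N$. Then there are $\lceil1/\delta\rceil$ entries of the sequence, not necessarily distinct, whose union $U$ satisfies
\[
\sum\nolimits_{T\cap U\neq\emptyset}\omega(T)\,\geq\,\tfrac12\sum\nolimits_T\omega(T).
\]
\end{lem}

\begin{proof}
Choose the entries uniformly and independently. A non-empty set misses all of them with probability at most $(1-\delta)^{\lceil1/\delta\rceil}<1/2$.
\end{proof}

\begin{lem}\label{L:bessel}
Let $(Y,\nu)$ be a measure space, and let $(u_k)$ be a family in $L^2(Y,\nu)$, indexed by a finite set of integers, with $|\langle u_k,u_{k'}\rangle|\leq2^{-|k-k'|}$ for all $k,k'$. If $Z$ is a square-integrable function from $Y$ to a separable Hilbert space, then
\[
\sum\nolimits_k\Bigl\|\int u_kZ\,d\nu\Bigr\|^2\,\leq\,3\int\|Z\|^2\,d\nu .
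\]
\end{lem}

\begin{proof}
The Gram matrix of $(u_k)$ is symmetric and its absolute row sums are at most $3$, so its norm is at most $3$. This gives the inequality for scalar $Z$. In general, expand $Z$ in an orthonormal basis.
\end{proof}

\section{Concentration across scales}

In this section, we prove the inequality on which the other results depend.

\begin{thm}\label{T:main}
Let $\phi$ be a submeasure on the subsets of a finite set $N$, and let $X=\prod_{j\in N}\Omega_j$ be a product of standard Borel probability spaces. Let $\Lambda_1,\dots,\Lambda_n\geq1$. Assume that, for each $k\in\{1,\dots,n\}$, there is a sequence of subsets of $N$ of submeasure at most $2^{-k}$ that has density at least $4^{-k}/\Lambda_k$. If $v\in(0,1]$ and $f\colon X\to\R$ is measurable and $\phi$-Lipschitz with $\Var f\geq v$, then
\[
\sum_{k=1}^{n-1}\exp\!\left(-\frac{10^4\Lambda_k}{v}\right)\,\leq\,17\Lambda_n .
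\]
\end{thm}

For instance, if all $\Lambda_k$ equal a fixed $\Lambda$, then $\Var f=O(\Lambda/\log n)$ as $n\to\infty$.

The proof has four steps. We first write $f$ as a martingale along the finest covering. For each set $C$ in a coarser covering, we then bias the coordinates in $C$ in the direction in which $f$ grows. As $f$ is Lipschitz, this must reduce the quadratic variation that the martingale accumulates on $C$. Integration by parts turns the reduction into a lower bound for one component of the derivative of the martingale increments. Finally, the components belonging to different scales are almost orthogonal. The change of measure and the integration by parts are discrete versions of those of Girsanov and Malliavin.

Throughout the section, we use the notation
\[
\xi_k\defeq2^{-k},\quad\delta_k\defeq\frac{\xi_k^2}{\Lambda_k},\quad L_k\defeq\Bigl\lceil\frac1{\delta_k}\Bigr\rceil,\quad\Gamma_k\defeq\frac{16\Lambda_k}{v},\quad M_k\defeq e^{257\Gamma_k}.
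\]
Note that $L_k\leq2/\delta_k$ and $\Gamma_k\geq16$. We call $k<n$ \emph{admissible} if $32\Gamma_k\leq2^{n-k}$.

\subsection{The martingale}

Apply Lemma~\ref{L:sampling} to the $n$-th covering, with $\omega(T)=\|\pi_Tf\|_2^2$. We get a union $U$ of $L\defeq L_n$ sets of submeasure at most $\xi_n$ with $\E(f-\E_Uf)^2\geq v/2$. By Fubini's theorem, the coordinates outside $U$ can be fixed so that the resulting function has variance at least $v/2$. We replace $N$ by $U$ and all coverings by their traces on $U$. From now on, we may therefore assume that
\[
\Var f\geq v/2,\qquad N=D_1\cup\dots\cup D_L,\qquad\phi(D_l)\leq\xi_n,
\]
where the sets $D_l$ are pairwise disjoint and possibly empty.

Let $X_l\defeq\prod_{j\in D_l}\Omega_j$, and write points of $X$ as $x=(x_1,\dots,x_L)$ with $x_l\in X_l$. Let $\F_l$ be the $\sigma$-algebra generated by $x_1,\dots,x_l$. Conditional expectations are always taken in their pointwise versions, given by integration. Set
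\[
f_l\,\defeq\,\E[f\mid\F_l]-\E[f\mid\F_{l-1}] .
\]
As a function of $x_l$, the increment $f_l$ has oscillation at most $\xi_n$.

Let $Y$ be the disjoint union of the spaces $X_l$, let $\nu$ be the sum of their probability measures, and let $H\defeq L^2(Y,\nu)=\bigoplus_lL^2(X_l)$. For $x\in X$ and $y\in X_l\subseteq Y$, let $x^y$ be the point obtained from $x$ by replacing $x_l$ with $y$. Define $A(x)\in H$ and $\Delta(x,y)\in H$ by
\[
A(x)(y)\defeq f_l(x_1,\dots,x_{l-1},y)\quad(y\in X_l),\qquad\Delta(x,y)\defeq A(x^y)-A(x).
\]
We have $\E\|A\|^2=\Var f$. The following quantity measures the non-linearity of $f$.

\begin{lem}\label{L:energy}
$\mathcal E\defeq\E\int_Y\|\Delta(x,y)\|^2\,d\nu(y)\leq4\Lambda_n$.
\end{lem}

\begin{proof}
For $y\in X_{l'}$, the component of $\Delta(x,y)$ in $L^2(X_l)$ vanishes unless $l>l'$. Hence
\[
\mathcal E\,=\,2\sum\nolimits_{l'}\sum\nolimits_{l>l'}\E\bigl(f_l-\E_{D_{l'}}f_l\bigr)^2 .
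\]
For fixed $l'$, the functions $f_l-\E_{D_{l'}}f_l$ are the martingale increments of $f-\E_{D_{l'}}f$, whose absolute value is at most $\xi_n$. So $\mathcal E\leq2L\xi_n^2\leq4\Lambda_n$.
\end{proof}

Let $\mathcal T$ be the family of non-empty sets contained in one of the $D_l$. If $T\in\mathcal T$ and $T\subseteq D_l$, we regard $\pi_T$ as a projection of $H$: it is the Hoeffding projection on $L^2(X_l)$ and zero on the other summands. Since $f_l$ has mean zero in $x_l$, we have $A(x)=\sum_{T\in\mathcal T}\pi_TA(x)$.

For each $k<n$, apply Lemma~\ref{L:sampling} to the $k$-th covering, with $\omega(T)=\E\|\pi_TA\|^2$ for $T\in\mathcal T$ and $\omega(T)=0$ otherwise. Call the resulting sets $C_{k,1},\dots,C_{k,L_k}$. Let $P_{k,i}$ be the sum of the $\pi_T$ over those $T\in\mathcal T$ for which $i$ is the least index with $T\cap C_{k,i}\neq\emptyset$. All the $P_{k,i}$ are commuting orthogonal projections that preserve each $L^2(X_l)$. For fixed $k$ they are mutually orthogonal, and
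\begin{equation}\label{E:mass}
\sum\nolimits_i\E S_{k,i}\,\geq\,\frac v4,\qquad\text{where }S_{k,i}(x)\defeq\|P_{k,i}A(x)\|^2 .
\end{equation}

\subsection{The change of measure}

Fix an admissible $k$ and $i\leq L_k$. We drop these indices from $\xi_k$, $\Gamma_k$, $M_k$, $C_{k,i}$, $P_{k,i}$ and $S_{k,i}$. With $C^-\defeq\bigcup_{i'<i}C_{k,i'}$, put
\[
b_l\,\defeq\,(1-\E_{C\cap D_l})\,\E_{C^-\cap D_l}f_l .
\]
Then $b_l(x_1,\dots,x_{l-1},\cdot)$ is the component of $PA(x)$ in $L^2(X_l)$. We have
\begin{equation}\label{E:b}
|b_l|\leq\xi_n,\qquad\E_{C\cap D_l}b_l=0,\qquad s_l\defeq\E[b_l^2\mid\F_{l-1}]=\E[b_lf_l\mid\F_{l-1}],
\end{equation}
where the last equality holds because $P$ is an orthogonal projection. The sums $S_l\defeq s_1+\dots+s_l$ are $\F_{l-1}$-measurable, and $S_L=S$. We set $S_0\defeq0$.

\begin{lem}\label{L:tail}
$\E\min(S,2\xi^2)\geq\frac12\E S$.
\end{lem}

\begin{proof}
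Fix $t\geq0$. Let $Z\defeq\sum_{l>t}b_l$ and $C'\defeq C\cap\bigcup_{l>t}D_l$. By~\eqref{E:b}, we have $\E_{C'}Z=0$ and
\[
\E[Z^2\mid\F_t]\,=\,\E[S-S_t\mid\F_t]\,=\,\E[fZ\mid\F_t]\,=\,\E[(f-\E_{C'}f)Z\mid\F_t].
\]
Since $|f-\E_{C'}f|\leq\xi$, the Cauchy--Schwarz inequality gives $\E[S-S_t\mid\F_t]\leq\xi^2$.

On the event $\{S>2\xi^2\}$, let $\tau$ be the first $l$ with $S_l>2\xi^2$. There, $S-2\xi^2\leq S-S_{\tau-1}$. As $\{\tau=l\}\in\F_{l-1}$, we get
\[
\E(S-2\xi^2)_+\,\leq\,\xi^2\,\PP(S>2\xi^2)\,\leq\,\tfrac12\E S .\qedhere
\]
\end{proof}

We divide the range $[0,2\xi^2]$ into overlapping windows. Put
\[
\theta\defeq\frac{\xi^2}{\Gamma}=\frac{v\delta_k}{16},\qquad\lambda\defeq\frac{16\xi}{\theta}=\frac{16\Gamma}{\xi},\qquad J\defeq\lceil2\Gamma\rceil .
\]
Then $J+1\leq3\Gamma$ and $\lambda^2\theta=256\Gamma$. Admissibility says that $\lambda\xi_n\leq1/2$. For $r\in\{0,\dots,J\}$ and $s\geq0$, let
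\[
W_r(s)\,\defeq\,\int_0^s\max\bigl(0,1-|t/\theta-r|\bigr)\,dt .
\]
Thus $0\leq W_r\leq\theta$ and $0\leq W_r'\leq1$. The derivative $W_r'$ is $(1/\theta)$-Lipschitz and vanishes on $[3\xi^2,\infty)$. Also, $\sum_rW_r(s)\geq\min(s,2\xi^2)$.

Fix $r$. Define $\F_{l-1}$-measurable functions $a_l$, with values in $[0,1]$, by
\[
a_ls_l\,=\,W_r(S_l)-W_r(S_{l-1}),
\]
taking $a_l\defeq0$ where $s_l=0$. Hence $\sum_la_ls_l=W_r(S)\leq\theta$. Now let $\rho_0\defeq1$ and
\begin{equation}\label{E:rho}
u_l\,\defeq\,\lambda\,\rho_{l-1}\mathbf 1_{\{\rho_{l-1}\leq M\}}\,a_lb_l,\qquad\rho_l\,\defeq\,\rho_{l-1}+u_l .
\end{equation}
This is a positive martingale, which stays constant once it exceeds $M$. We write $\rho^{(r)}\defeq\rho_L$.

\begin{lem}\label{L:drop}
$\sum_{r=0}^J\E\bigl[(1-\rho^{(r)})W_r(S)\bigr]\geq\frac38\E S-\frac12\theta$.
\end{lem}

\begin{proof}
Fix $r$ and write $\rho=\rho^{(r)}$. We estimate $\E[(\rho-1)f]$ from both sides.

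By~\eqref{E:b}, we have $\E_Cu_l=0$ for every $l$. So $\E_C\rho=1$, and
\[
\E[(\rho-1)f]\,=\,\E[(\rho-1)(f-\E_Cf)]\,\leq\,\xi\,\E|\rho-1|\,=\,2\xi\,\E(1-\rho)_+ .
\]
If $W_r(S)=0$, then all $a_l$ vanish and $\rho=1$. Therefore
\begin{equation}\label{E:upper}
\E[(\rho-1)f]\,\leq\,2\xi\,\PP\bigl(S>(r-1)\theta\bigr).
\end{equation}

On the other hand, \eqref{E:b} and the martingale property give
\begin{align*}
\E[(\rho-1)f]\,=\,\sum\nolimits_l\E[u_lf_l]\,&=\,\lambda\,\E\Bigl[\rho\sum\nolimits_l\mathbf 1_{\{\rho_{l-1}\leq M\}}a_ls_l\Bigr]\\
&\geq\,\lambda\,\E[\rho W_r(S)]-\lambda\theta\,\E[\rho\mathbf 1_{\{\rho>M\}}].
\end{align*}
Since $\E[\rho_l^2\mid\F_{l-1}]\leq\rho_{l-1}^2(1+\lambda^2a_ls_l)$, the process $\rho_l^2\exp(-\lambda^2W_r(S_l))$ is a supermartingale. Hence $\E\rho^2\leq e^{\lambda^2\theta}$, and
\[
\E[\rho\mathbf 1_{\{\rho>M\}}]\,\leq\,e^{256\Gamma}/M\,=\,e^{-\Gamma}.
\]
Comparing with~\eqref{E:upper}, we obtain
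\[
\E[\rho^{(r)}W_r(S)]\,\leq\,\tfrac18\theta\,\PP\bigl(S>(r-1)\theta\bigr)+\theta e^{-\Gamma}.
\]
We have $\sum_r\PP(S>(r-1)\theta)\leq2+\E S/\theta$ and $(J+1)e^{-\Gamma}\leq1/4$. So
\[
\sum\nolimits_r\E[\rho^{(r)}W_r(S)]\,\leq\,\tfrac18\E S+\tfrac12\theta .
\]
Finally, $\sum_r\E W_r(S)\geq\frac12\E S$ by Lemma~\ref{L:tail}.
\end{proof}

Now sum over $i$. By~\eqref{E:mass} and $L_k\theta\leq v/8$, the right-hand sides in Lemma~\ref{L:drop} add up to at least $v/32$. There are at most $3\Gamma_k$ values of $r$, and $v\geq16/\Gamma_k$. So for each admissible $k$ we can fix one value of $r$ for which, writing $W_k$ for $W_r$ and $\rho_{k,i}$ for $\rho^{(r)}$,
\begin{equation}\label{E:drop}
\sum\nolimits_i\E\bigl[(1-\rho_{k,i})W_k(S_{k,i})\bigr]\,\geq\,\frac{v}{96\Gamma_k}\,\geq\,\frac1{6\Gamma_k^2}.
\end{equation}
We use this $r$ from now on.

\subsection{Integration by parts}

For admissible $k$ and $i\leq L_k$, let $u_l$ be the increments in~\eqref{E:rho}. Define $V_{k,i}(x)\in H$ and $B_{k,i}(x)\in H$ by
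\begin{gather*}
V_{k,i}(x)(y)\,\defeq\,\frac{u_l(x_1,\dots,x_{l-1},y)}{16\Gamma_kM_k}\qquad(y\in X_l),\\
B_{k,i}(x)\,\defeq\,\int_YV_{k,i}(x)(y)\,\Delta(x,y)\,d\nu(y),
\end{gather*}
and put $q_k\defeq\sum_i\E\|P_{k,i}B_{k,i}\|^2$.

\begin{lem}\label{L:parts}
If $k$ is admissible, then $q_k+2^{k-n}\mathcal E\geq e^{-518\Gamma_k}$.
\end{lem}

\begin{proof}
We again drop the indices $k,i$. Let $F\colon X\to\R$ be bounded and measurable. Replace $x_l$ by an independent copy $y$, and use that $u_l$ has mean zero in its last variable. This gives
\[
\E[u_lF]\,=\,\E\int_{X_l}u_l(x_1,\dots,x_{l-1},y)\bigl(F(x^y)-F(x)\bigr)\,d\nu(y).
\]
Summing over $l$, we get
\begin{equation}\label{E:parts}
\E[(\rho-1)F]\,=\,16\Gamma M\;\E\int_YV(x)(y)\bigl(F(x^y)-F(x)\bigr)\,d\nu(y).
\end{equation}

We apply this to $F=W(S)=\Psi(PA)$, where $\Psi(z)\defeq W(\|z\|^2)$ for $z\in H$. The gradient $\nabla\Psi(z)=2W'(\|z\|^2)z$ has norm at most $4\xi$, because $W'$ vanishes beyond $3\xi^2$. For $h\in H$, the function $t\mapsto\Psi(z+th)$ has a Lipschitz derivative. Its second derivative is bounded almost everywhere by $(2+12\xi^2/\theta)\|h\|^2\leq14\Gamma\|h\|^2$. Hence
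\[
\bigl|F(x^y)-F(x)-\langle\nabla\Psi(PA(x)),P\Delta(x,y)\rangle\bigr|\,\leq\,7\Gamma\,\|P\Delta(x,y)\|^2 .
\]
Moreover, $|u_l|\leq M\lambda\xi_n=16\Gamma M2^{k-n}$. Thus~\eqref{E:parts} yields
\[
\bigl|\E[(\rho-1)W(S)]\bigr|\,\leq\,64\,\xi\Gamma M\,\E\|PB\|+112\,\Gamma^2M2^{k-n}\,\E\int_Y\|P\Delta\|^2\,d\nu .
\]

Sum over $i$. For the first term, use the Cauchy--Schwarz inequality and $\xi^2L_k\leq2\Lambda_k\leq\Gamma^2$. For the second, use the mutual orthogonality of the $P_{k,i}$. With~\eqref{E:drop}, we arrive at
\[
\frac1{6\Gamma^2}\,\leq\,112\,\Gamma^2M\bigl(\sqrt{q_k}+2^{k-n}\mathcal E\bigr).
\]
Since $1344\Gamma^4\leq e^{2\Gamma}$ for $\Gamma\geq16$, one of $\sqrt{q_k}$ and $2^{k-n}\mathcal E$ is at least $e^{-259\Gamma}$. The lemma follows.
\end{proof}

\subsection{Almost orthogonality}

\begin{lem}\label{L:orthogonal}
The sum of $q_k$ over all admissible $k$ is at most $3\mathcal E$.
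\end{lem}

\begin{proof}
Fix $x\in X$. Consider pairs $(k,i)$ and $(k',i')$ with $k\leq k'$ admissible, and mark the objects belonging to the second pair with a prime. As $P$ and $P'$ are commuting orthogonal projections,
\[
0\,\leq\,\E[b_lb_l'\mid\F_{l-1}]\,\leq\,s_l' .
\]
Using~\eqref{E:rho}, $a_l\leq1$ and $\sum_la_l's_l'\leq\theta'$, we obtain
\[
0\,\leq\,\sum\nolimits_l\E[u_lu_l'\mid\F_{l-1}]\,\leq\,MM'\lambda\lambda'\theta'\,=\,256\,\Gamma MM'\,\frac{\xi'}{\xi}.
\]
Dividing by $(16\Gamma M)(16\Gamma'M')$ gives
\begin{equation}\label{E:gram}
|\langle V_{k,i}(x),V_{k',i'}(x)\rangle|\,\leq\,2^{-|k-k'|}.
\end{equation}

Now fix $T\in\mathcal T$. For each $k$ there is at most one $i$ with $\pi_TP_{k,i}\neq0$, and for that $i$ we have $\pi_TP_{k,i}=\pi_T$. By~\eqref{E:gram}, Lemma~\ref{L:bessel} applies to the corresponding vectors $V_{k,i}(x)$ and to $Z=\pi_T\Delta(x,\cdot)$. It shows that
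\[
\sum\nolimits_k\sum\nolimits_i\|\pi_TP_{k,i}B_{k,i}(x)\|^2\,\leq\,3\int_Y\|\pi_T\Delta(x,y)\|^2\,d\nu(y).
\]
Sum over $T$ and integrate over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $k<n$ is not admissible, then $e^{-518\Gamma_k}\leq1/(32\Gamma_k)<2^{k-n}$. Together with Lemmas~\ref{L:parts}, \ref{L:orthogonal} and~\ref{L:energy}, this gives
\[
\sum\nolimits_{k<n}e^{-518\Gamma_k}\,\leq\,3\mathcal E+(\mathcal E+1)\sum\nolimits_{k<n}2^{k-n}\,\leq\,4\mathcal E+1\,\leq\,17\Lambda_n .
\]
It remains to note that $518\Gamma_k\leq10^4\Lambda_k/v$.
\end{proof}

\section{Thick and thin submeasures}

We now turn Theorem~\ref{T:main} into a criterion for covering concentration.

\begin{definition}
A diffuse submeasure $\phi$ is \emph{thick} if it satisfies~\eqref{E:test}. Otherwise, it is \emph{thin}.
\end{definition}

Since $c_\phi$ is non-decreasing, we have
\begin{equation}\label{E:dyadic}
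\tfrac14g_\phi(2^{-k})\,\leq\,g_\phi(\xi)\,\leq\,4g_\phi(2^{-k-1})\qquad\text{for }2^{-k-1}\leq\xi\leq2^{-k}.
\end{equation}
So $\phi$ is thick if and only if
\begin{equation}\label{E:series}
\sum\nolimits_{k\geq1}\exp\bigl(-Cg_\phi(2^{-k})\bigr)\,=\,\infty\qquad\text{for every }C>0 .
\end{equation}
If $\phi$ is thin, then $g_\phi(2^{-k})\to\infty$, and hence $h_\phi(\xi)=o(\xi)$ by~\eqref{E:dyadic}. In particular, all non-elliptic diffuse submeasures are thick.

The next lemma deals with the term $\Lambda_n$ on the right-hand side of Theorem~\ref{T:main}.

\begin{lem}\label{L:numerical}
Let $C>0$, and let $(\Lambda_k)_{k\geq1}$ be positive reals with $\sum_ke^{-2C\Lambda_k}=\infty$. Then $\sum_{k<n}e^{-C\Lambda_k}>17\Lambda_n$ for some $n$.
\end{lem}

\begin{proof}
Put $t_n\defeq\sum_{k<n}e^{-C\Lambda_k}$, and assume that $t_n\leq17\Lambda_n$ for all $n$. As $t_{n+1}-t_n\leq1$, we have
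\[
e^{-2C\Lambda_n}\,\leq\,(t_{n+1}-t_n)e^{-Ct_n/17}\,\leq\,e^{C/17}\int_{t_n}^{t_{n+1}}e^{-Ct/17}\,dt .
\]
The right-hand side is summable, a contradiction.
\end{proof}

\begin{thm}\label{T:thick}
Every thick submeasure has covering concentration.
\end{thm}

\begin{proof}
Let $\phi$ be thick and let $\epsilon\in(0,1)$. Put
\[
v\defeq\epsilon^3/3,\qquad C\defeq10^4/v,\qquad\Lambda_k\defeq1+2g_\phi(2^{-k}).
\]
By~\eqref{E:series} and Lemma~\ref{L:numerical}, there is $n$ with $\sum_{k<n}e^{-C\Lambda_k}>17\Lambda_n$. For each $k\leq n$ we have $4^{-k}/\Lambda_k<c_\phi(2^{-k})$. So we can choose a sequence of elements of submeasure at most $2^{-k}$ that has density at least $4^{-k}/\Lambda_k$. Let $\mathcal C$ be the partition of unity generated by all entries of these $n$ sequences.

Let $\mathcal B$ refine $\mathcal C$. The map $\mathcal S\mapsto\phi(\bigvee\mathcal S)$ is a submeasure on the subsets of $N\defeq\mathcal B$, and it satisfies the covering hypothesis of Theorem~\ref{T:main}. By the choice of $n$, every Borel function on $[0,1]^{\mathcal B}$ that is $1$-Lipschitz for $d_{\phi,\mathcal B}$ has variance less than $v$.

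Suppose that $\alpha_{\phi,\mathcal B}(\epsilon)>\epsilon$, as witnessed by a Borel set $A$. Choose a compact set $K\subseteq A$ of measure at least $1/3$, and let
\[
f(x)\,\defeq\,\min\bigl(\epsilon,\inf\nolimits_{y\in K}d_{\phi,\mathcal B}(x,y)\bigr).
\]
This function is $1$-Lipschitz. It is Borel, since for each $\mathcal S\subseteq\mathcal B$ the points that agree outside $\mathcal S$ with some point of $K$ form a compact set. It vanishes on $K$ and equals $\epsilon$ on a set of measure greater than $\epsilon$. Therefore
\[
\Var f\,=\,\tfrac12\iint(f(x)-f(y))^2\,dx\,dy\,\geq\,\epsilon^3/3\,=\,v,
\]
a contradiction.
\end{proof}

\section{Hausdorff submeasures}

In this section, we show that the integral test cannot be improved. For a finite binary sequence $s$, let $[s]\subseteq2^{\N}$ be the cylinder it determines. Let $w=(w_m)_{m\geq0}$ be a sequence of positive reals tending to $0$. On the clopen subsets of $2^{\N}$, define
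\[
\phi_w(A)\,\defeq\,\inf\Bigl\{\sum\nolimits_{s\in S}w_{|s|}\Bigm|S\text{ finite},\ A\subseteq\bigcup\nolimits_{s\in S}[s]\Bigr\}.
\]
This is a diffuse submeasure. Let $\mathcal B_m$ be the partition into cylinders of length $m$. It shows that
\begin{equation}\label{E:cw}
c_{\phi_w}(\xi)\,\geq\,2^{-m}\qquad\text{whenever }w_m\leq\xi .
\end{equation}

\begin{thm}\label{T:hausdorff}
The following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\sum_m\exp(-C2^mw_m^2)=\infty$ for every $C>0$.
\item[\textnormal{(ii)}] $\phi_w$ is thick.
\item[\textnormal{(iii)}] $\phi_w$ has covering concentration.
\end{enumerate}
\end{thm}

We need two lemmas. The first compares the two series.

\begin{lem}\label{L:comparison}
Let $\phi$ be a thin submeasure. Assume that $c_\phi(2^{-k})\geq2^{-m-1}$ whenever $w_m<2^{-k}$. Then condition \textnormal{(i)} of Theorem~\ref{T:hausdorff} fails.
\end{lem}

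\begin{proof}
Write $g_k\defeq g_\phi(2^{-k})$, and choose $C>0$ with $\sum_ke^{-Cg_k}<\infty$. The sets $I_k\defeq\{m\mid2^{-k-1}\leq w_m<2^{-k}\}$, $k\geq1$, are finite, and together they contain all but finitely many $m$. If $I_k$ is non-empty and $m_k$ is its least element, then $g_k\leq2^{m_k+1}4^{-k}$. For $m=m_k+r\in I_k$, it follows that $2^mw_m^2\geq2^rg_k/8$. So, for all $k$ large enough that $Cg_k\geq1$,
\[
\sum\nolimits_{m\in I_k}\exp(-8C2^mw_m^2)\,\leq\,\sum\nolimits_{r\geq0}\exp(-2^rCg_k)\,\leq\,2e^{-Cg_k}.
\]
The right-hand side is summable.
\end{proof}

The second lemma constructs Lipschitz functions that do not concentrate. As in~\cite[Theorem~4.2]{FS} and~\cite[Example~5.7]{SS}, they are defined by recursion on a tree. Those constructions use iterated majorities; we use iterated truncations of a sum.

\begin{lem}\label{L:truncation}
Assume that condition \textnormal{(i)} of Theorem~\ref{T:hausdorff} fails. Then there is $\sigma>0$ with the following property. For each $n\geq1$, there is an odd function $F\colon\{-1,1\}^{\mathcal B_n}\to[-w_0/2,w_0/2]$ that is $1$-Lipschitz for $d_{\phi_w,\mathcal B_n}$ and satisfies $\E F^2\geq\sigma^2/4$ for the uniform measure.
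\end{lem}

\begin{proof}
By dominated convergence, there is $\sigma>0$ with
\begin{equation}\label{E:sigma}
\sum\nolimits_{m\geq0}\exp\!\left(-\frac{2^mw_m^2}{16\sigma^2}\right)\,\leq\,\frac14 .
\end{equation}
In particular, $w_m\geq2\sigma2^{-m/2}$ for all $m$.

Write $x_s$ for the coordinate of $x$ at $[s]\in\mathcal B_n$. For $|s|=n$, let $F_s\defeq\sigma2^{-n/2}x_s$. For $|s|=m<n$, let $Z_s\defeq F_{s0}+F_{s1}$, and let $F_s$ be the point of $[-w_m/2,w_m/2]$ nearest to $Z_s$. All these functions are odd. Put $F\defeq F_\emptyset$.

\emph{The Lipschitz condition.} Let $x,y$ be given, and let the cylinders $[t]$, $t\in S$, cover all $[s]\in\mathcal B_n$ with $x_s\neq y_s$. We claim that, if $|s|\leq n$ and no proper initial segment of $s$ lies in $S$, then
\[
|F_s(x)-F_s(y)|\,\leq\,\sum\nolimits_{t\in S,\,t\supseteq s}w_{|t|}.
\]
If $|s|=n$ and $x_s\neq y_s$, then the cylinders in this sum cover $[s]$. The sum is then at least
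\[
2\sigma\sum2^{-|t|/2}\,\geq\,2\sigma\Bigl(\sum2^{-|t|}\Bigr)^{1/2}\,\geq\,2\sigma2^{-n/2},
\]
as required. If $|s|<n$ and $s\in S$, then the left-hand side is at most $w_{|s|}$. If $|s|<n$ and $s\notin S$, the claim follows from the claims for $s0$ and $s1$, since truncation is $1$-Lipschitz. Taking $s=\emptyset$ shows that $F$ is $1$-Lipschitz.

\emph{The second moment.} For $|s|=m$, put $\tau^2\defeq\sigma^22^{-m}$. Truncation does not increase $\E\cosh(tZ)$ for a random variable $Z$ and $t\in\R$. So symmetry, independence and downward induction give $\E e^{tF_s}\leq e^{t^2\tau^2/2}$, and the same bound for $Z_s$ when $m<n$. Thus $\PP(|Z_s|>t)\leq2e^{-t^2/(2\tau^2)}$ for $t>0$, and the error $e_s\defeq F_s-Z_s$ satisfies
\[
\E e_s^2\,=\,\int_0^\infty2t\,\PP\bigl(|Z_s|>\tfrac12w_m+t\bigr)\,dt\,\leq\,4\tau^2\exp\!\left(-\frac{w_m^2}{8\tau^2}\right).
\]
The errors on a given level are independent and centred. Therefore
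\[
\Bigl\|\sum\nolimits_{|s|=m}e_s\Bigr\|_2\,\leq\,2\sigma\exp\!\left(-\frac{2^mw_m^2}{16\sigma^2}\right).
\]
Since $F=\sum_{|s|=n}F_s+\sum_{|s|<n}e_s$ and the first sum has norm $\sigma$, inequality~\eqref{E:sigma} gives $\|F\|_2\geq\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hausdorff}]
Lemma~\ref{L:comparison} and~\eqref{E:cw} show that (i) implies (ii). By Theorem~\ref{T:thick}, (ii) implies (iii).

Suppose that (i) fails, and take $F$ from Lemma~\ref{L:truncation}. We view it as a function on $[0,1]^{\mathcal B_n}$ by letting each coordinate determine a uniform sign. The set $\{F\leq0\}$ has measure at least $1/2$, and each point of $\{F\geq\sigma/4\}$ is at distance at least $\sigma/4$ from it. By symmetry and the bound $|F|\leq w_0/2$,
\[
\alpha_{\phi_w,\mathcal B_n}(\sigma/4)\,\geq\,\PP(F\geq\sigma/4)\,\geq\,\frac12\cdot\frac{\sigma^2/4-\sigma^2/16}{w_0^2/4}.
\]
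This bound is positive and independent of $n$. Every finite clopen partition is refined by some $\mathcal B_n$, so (iii) fails.
\end{proof}

\begin{cor}\label{C:optimal}
A diffuse submeasure $\phi$ is thick if and only if every diffuse submeasure $\psi$ with $h_\psi\geq h_\phi$, on any Boolean algebra, has covering concentration.
\end{cor}

\begin{proof}
If $\phi$ is thick and $h_\psi\geq h_\phi$, then $\psi$ is thick, and Theorem~\ref{T:thick} applies.

Now let $\phi$ be thin, and put $w_m\defeq\inf\{\xi>0\mid c_\phi(\xi)>2^{-m-1}\}$. These numbers are finite, as $c_\phi(\xi)=1$ for large $\xi$. They tend to $0$, as $c_\phi>0$. They are positive, as thinness implies $c_\phi(\xi)\to0$ for $\xi\to0$. Given $\xi>0$, choose $m$ with $2^{-m-1}<c_\phi(\xi)\leq2^{-m}$. Then $w_m\leq\xi$, so $c_{\phi_w}(\xi)\geq c_\phi(\xi)$ by~\eqref{E:cw}. Thus $h_{\phi_w}\geq h_\phi$. By Lemma~\ref{L:comparison} and Theorem~\ref{T:hausdorff}, $\phi_w$ lacks covering concentration.
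\end{proof}

\begin{exmpl}\label{Ex:examples}
(1) For $w_m=2^{-\alpha m}$ with $\alpha>0$, the submeasure $\phi_w$ is the $\alpha$-dimensional Hausdorff content. It has covering concentration if and only if $\alpha\geq1/2$.

(2) For $w_m=2^{-m/2}(\log(m+2))^\beta$, the submeasure $\phi_w$ has covering concentration if and only if $\beta<1/2$.

(3) Newtonian capacity in $\R^4$ is a submeasure on the algebra generated by the half-open dyadic subcubes of $[0,1)^4$. The unit cube splits into $16^m$ cubes of capacity $O(4^{-m})$. Hence $g_\phi$ is bounded near $0$, and this submeasure has covering concentration.
\end{exmpl}

Covering concentration passes from a submeasure to every submeasure with a coarser topology, whereas non-ellipticity does not. For example, the square root of a non-zero diffuse measure is elliptic. So we should check that Theorem~\ref{T:thick} gives examples that cannot be reached from non-elliptic submeasures in this way. The proof uses the energy method; see~\cite{MP}.

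\begin{prop}\label{P:domination}
Let $w_m=2^{-m/2}$. Let $\psi$ be a diffuse submeasure on the clopen subsets of $2^{\N}$ such that $\psi(A)\to0$ implies $\phi_w(A)\to0$. Then $\psi$ is elliptic.
\end{prop}

\begin{proof}
Choose $\kappa>0$ such that $\psi(A)\leq\kappa$ implies $\phi_w(A)<1/11$. Let $(C_i)_{i<p}$ be clopen sets with $\psi(C_i)\leq\xi$ that cover each point at least $t\geq1$ times. By shrinking them, we may assume that each point is covered exactly $t$ times. Put $\delta\defeq t/p$ and $r\defeq\lceil\delta^{-1/2}\rceil$. We will find $r$ of the sets whose union $U$ has $\phi_w(U)\geq1/11$. Then $\kappa<r\xi\leq2\delta^{-1/2}\xi$. This shows that $c_\psi(\xi)\leq4\xi^2/\kappa^2$, as required.

Let $\mu$ be the coin-tossing measure. For non-empty $C_i$, let $\mu_i$ be its normalized restriction to $C_i$. For probability measures $\nu,\nu'$ on $2^{\N}$, put
\[
I(\nu,\nu')\,\defeq\,\sum\nolimits_s2^{|s|/2}\,\nu([s])\,\nu'([s]).
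\]
Summing geometric series, we get $I(\mu,\mu)\leq4$ and
\[
I(\mu_i,\mu_i)\,\leq\,\sum\nolimits_m2^{m/2}\min\bigl(1,2^{-m}/\mu(C_i)\bigr)\,\leq\,7\mu(C_i)^{-1/2}.
\]
Choose $r$ indices independently, taking $i$ with probability $\mu(C_i)/t$, and let $\nu$ be the average of the corresponding $\mu_i$. For a single random index, $\E\mu_i=\mu$ and
\[
\E I(\mu_i,\mu_i)\,\leq\,\frac7t\sum\nolimits_{i<p}\mu(C_i)^{1/2}\,\leq\,7\delta^{-1/2}.
\]
Hence $\E I(\nu,\nu)\leq4+7\delta^{-1/2}/r\leq11$. Fix a choice with $I(\nu,\nu)\leq11$, and let $U$ be the union of the chosen sets. If the cylinders $[s]$, $s\in S$, cover $U$, then
\[
1\,\leq\,\Bigl(\sum\nolimits_{s\in S}\nu([s])\Bigr)^2\,\leq\,I(\nu,\nu)\sum\nolimits_{s\in S}2^{-|s|/2}.
\]
Thus $\phi_w(U)\geq1/11$.
\end{proof}

\section{Topological groups of measurable maps}

We end with the dynamical consequences. By Stone's theorem, we may take $\phi$ to be defined on an algebra $\mathcal A$ of subsets of a set $\Omega$. For a topological group $G$, the group $L_0(\phi,G)$ consists of the $\mathcal A$-measurable functions $\Omega\to G$ with finite range, multiplied pointwise. The sets
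\[
\{x\in L_0(\phi,G)\mid\phi(\{\omega\in\Omega\mid x(\omega)\notin U\})<\epsilon\},
\]
where $\epsilon>0$ and $U$ is an identity neighbourhood in $G$, form a neighbourhood basis at the identity.

A \emph{flow} of a topological group is a continuous action on a non-empty compact Hausdorff space. The group is \emph{amenable} if every flow has an invariant regular Borel probability measure, and \emph{extremely amenable} if every flow has a fixed point. It is \emph{whirly} if every such invariant measure is supported on the fixed points. A group that is both whirly and amenable is called \emph{whirly amenable}; it is then extremely amenable. We use the following two results.

\begin{thm}[{\cite[Theorem~7.5 and Proposition~7.7]{SS}}]\label{T:SS}
Let $\phi$ be a diffuse submeasure and let $G$ be a topological group.
\begin{enumerate}
\item[\textnormal{(i)}] If $\phi$ has covering concentration and $G$ is amenable, then $L_0(\phi,G)$ is whirly amenable.
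\item[\textnormal{(ii)}] If $\phi$ is not pathological and $L_0(\phi,G)$ is amenable, then $G$ is amenable.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:groups}
Let $\phi$ be a thick submeasure and let $G$ be a topological group. Then $L_0(\phi,G)$ is whirly. If $G$ is amenable, then $L_0(\phi,G)$ is extremely amenable. If $\phi$ is not pathological, then the converse holds as well.
\end{thm}

\begin{proof}
The last two assertions follow from Theorems~\ref{T:thick} and~\ref{T:SS}. For the first, we use the permanence properties of whirliness noted in~\cite[Section~4]{HS}. Each $g\in G$ gives a continuous homomorphism $L_0(\phi,\Z)\to L_0(\phi,G)$, sending $x$ to $\omega\mapsto g^{x(\omega)}$. The images of these homomorphisms generate $L_0(\phi,G)$. By Theorems~\ref{T:thick} and~\ref{T:SS}(i), the group $L_0(\phi,\Z)$ is whirly. So, in any flow of $L_0(\phi,G)$, the support of an invariant measure is fixed pointwise by each of the images, and hence by the whole group.
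\end{proof}

For instance, $L_0(\phi,A_5)$ is extremely amenable when $\phi$ is the $\frac12$-dimensional Hausdorff content. This is outside the scope of~\cite{FS,Sabok}, since $A_5$ is not solvable, and outside that of~\cite[Corollary~7.6]{SS}, by Proposition~\ref{P:domination}.

For Hausdorff submeasures, the series test has a purely dynamical meaning.

\begin{thm}\label{T:groups.converse}
Let $w$ be a sequence of positive reals tending to $0$. The following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\sum_m\exp(-C2^mw_m^2)=\infty$ for every $C>0$.
\item[\textnormal{(ii)}] $L_0(\phi_w,G)$ is whirly amenable for every amenable topological group $G$.
\item[\textnormal{(iii)}] $L_0(\phi_w,\{-1,1\})$ is whirly.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems~\ref{T:hausdorff} and~\ref{T:groups} show that (i) implies (ii), and (ii) clearly implies~(iii).

Suppose that (i) fails. The abelian group $K\defeq L_0(\phi_w,\{-1,1\})$ is the increasing union of the finite groups $K_n\defeq\{-1,1\}^{\mathcal B_n}$. Its topology comes from the invariant pseudo-metric $(x,y)\mapsto\phi_w(\{x\neq y\})$. Let $Z$ be the space of $1$-Lipschitz functions $K\to[-w_0/2,w_0/2]$, with the topology of pointwise convergence. It is compact, and the formula $(gz)(x)\defeq z(gx)$ makes it a flow of $K$. The fixed points are the constant functions.

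Extend the function on $K_n$ given by Lemma~\ref{L:truncation} to some $z_n\in Z$. Let $\mu_n$ be the distribution of $gz_n$ for $g$ uniform in $K_n$. This measure is $K_n$-invariant. As $z_n$ is odd on $K_n$,
\[
\int\bigl(z(\mathbf 1)-z(-\mathbf 1)\bigr)^2\,d\mu_n(z)\,\geq\,\sigma^2 .
\]
A weak-$*$ cluster point of $(\mu_n)$ is $K$-invariant and satisfies the same inequality. So it is not supported on the fixed points, and (iii) fails.
\end{proof}

\end{document}
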